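\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Examples}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\PS}{\mathcal P}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Which diagrams of pro-objects have level representations?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isaksen computed limits and colimits in pro-categories by proving that diagrams of cofinite shape have level representations. We determine all shapes with this property. They are the categories in which every finite set of objects lies in a reflective subcategory that is cofinite up to equivalence. We prove this for every regular cardinal $\kappa$ in place of $\omega$, and for $\infty$-categories. Cofiniteness turns out to be equivalent to the existence of universal level representations. We also determine the shapes $A$ for which $K\mapsto K^A$ preserves $\kappa$-accessibility, and we extend to $\infty$-categories Henry's criterion for $\Ind_\kappa(C^A)\simeq\Ind_\kappa(C)^A$.
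\end{abstract}

\maketitle

\section{Introduction}

A \emph{level representation} of a diagram $X\colon A\to\Pro(C)$ is a functor $\tilde X\colon A\times I\to C$, with $I$ cofiltered, whose associated diagram of pro-objects is isomorphic to $X$. Every $A$-diagram has one exactly when
\[
\Pro(C^A)\longrightarrow\Pro(C)^A \tag{$*$}
\]
is essentially surjective.

\subsection*{Previous results}
For arbitrary $C$, the best results known to me are the following.
\begin{itemize}
\item The functor $(*)$ is an equivalence if $A$ is finite and has no non-identity endomorphisms (\cite[Exp.~I, 8.8.5]{SGA}, \cite{Meyer}; see also \cite[App.~3.3]{AM}).
\item Isaksen \cite[Theorem 3.3]{Isaksen} proved that $(*)$ is essentially surjective if $A$ is \emph{cofinite}, meaning that there are no non-identity endomorphisms and each object is the source of finitely many arrows. His formulas for cofiltered limits \cite[Theorem 4.1]{Isaksen} and for colimits \cite[\S9]{Isaksen} rest on this.
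\item Lurie \cite[5.3.5.15]{HTT} proved that $\Ind_\kappa(C^A)\simeq\Ind_\kappa(C)^A$ when $C$ is an $\infty$-category and $A$ is a finite poset.
\item For ordinary categories, Henry \cite[Theorem 1.3]{Henry} proved that this equivalence holds for all $C$ if and only if $A$ is essentially $\kappa$-small, has no non-identity endomorphisms, and is well-founded. These are also the $A$ such that, for all $\kappa$-accessible $K$, the category $K^A$ is $\kappa$-accessible \emph{and} its $\kappa$-compact objects are the pointwise $\kappa$-compact diagrams.
\end{itemize}
For results under cocompleteness hypotheses on $C$, see \cite[Theorem 1.2]{Henry} and \cite[Theorem 6.1]{Pos}.

\subsection*{New results}
Isaksen's condition is not necessary. The sharp form of his theorem is as follows.

\begin{theorem}\label{thm:classical}
For a small ordinary category $A$, the following are equivalent.
\begin{enumerate}
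\item For every category $C$, every diagram $A\to\Pro(C)$ has a level representation.
\item Every finite set of objects of $A$ lies in a reflective full subcategory that is equivalent to a cofinite category.
\end{enumerate}
\end{theorem}

For instance, $[0,1]$, $\omega+1$ and all bounded lattices satisfy (2), whereas $\omega$ and $\mathbb Q$ do not. In particular, every presheaf of pro-objects on a topological space comes from a pro-presheaf.

We state the general theorem for ind-objects. To translate, use $\Pro_\kappa(C)=\Ind_\kappa(C^\op)^\op$ and replace $A$ by $A^\op$. From now on, ``category'' means locally small $\infty$-category, ordinary categories being a special case, and $\kappa$ is an infinite regular cardinal. Full subcategories are closed under equivalence. The \emph{size} of a category is the number of equivalence classes of its objects.

Write $a\le b$ if $\Map(a,b)\neq\emptyset$, and let $\dn b$ be the full subcategory on the objects $a\le b$. Call $A$ \emph{loopless} if every $\Map(a,a)$ is contractible. In a loopless category, if $a\le b\le a$, then every map $a\to b$ is an equivalence. Thus $\le$ is a partial order on equivalence classes, and split epimorphisms are equivalences.

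\begin{definition}
A small category $A$ is
\begin{itemize}
\item \emph{$\kappa$-direct} if it is loopless, its mapping spaces are $\kappa$-compact, its order $\le$ is well-founded, and each $\dn a$ has size $<\kappa$;
\item \emph{locally $\kappa$-Plotkin} if every set of fewer than $\kappa$ objects lies in a coreflective $\kappa$-direct full subcategory;
\item \emph{$\kappa$-Plotkin} if this subcategory can always be chosen of size $<\kappa$.
\end{itemize}
\end{definition}

A set is $\kappa$-compact as a space if and only if its cardinality is less than $\kappa$. The $\omega$-compact spaces are the finitely dominated ones. An ordinary category is $\omega$-direct exactly when its opposite is equivalent to a cofinite category. Proposition~\ref{prop:local} shows that $A$ is locally $\kappa$-Plotkin if and only if every $\dn a$ is $\kappa$-Plotkin.

\begin{theorem}\label{thm:main}
Let $A$ be a small category, and let
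\[
E_C\colon\Ind_\kappa(C^A)\longrightarrow\Ind_\kappa(C)^A
\]
be the comparison functor, where $C$ ranges over small categories.
\begin{enumerate}
\item[(a)] $E_C$ is essentially surjective for all $C$ if and only if $A$ is locally $\kappa$-Plotkin. It is then essentially surjective for large $C$ too.
\item[(b)] $E_C$ has a fully faithful right adjoint for all $C$ if and only if $A$ is $\kappa$-direct.
\item[(c)] $\Ind_\kappa(C)^A$ is $\kappa$-accessible for all $C$ if and only if $A$ is $\kappa$-Plotkin.
\item[(d)] $E_C$ is an equivalence for all $C$ if and only if $A$ is $\kappa$-direct of size $<\kappa$.
\end{enumerate}
If $A$ is ordinary, all four statements remain true with $C$ restricted to ordinary categories.
\end{theorem}

Theorem~\ref{thm:classical} is the dual of the ordinary case of (a) with $\kappa=\omega$. Part (b) says that Isaksen's shapes are exactly those for which every diagram has a \emph{universal} level representation. Part (c) solves the problem left when the condition on compact objects is removed from Henry's theorem. To my knowledge, (a), (b) and (c) are new even for ordinary categories and $\kappa=\omega$. Part (d) is Henry's theorem for ordinary categories. For $\infty$-categories it replaces Lurie's finite posets by the exact class of shapes.

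We also settle the case in which $C$ has an initial object (a terminal object, in the pro-setting). Let $A^\triangleleft$ be $A$ with a new initial object adjoined.

\begin{theorem}\label{thm:initial}
$E_C$ is essentially surjective for every $C$ with an initial object if and only if $A^\triangleleft$ is locally $\kappa$-Plotkin. If $A$ is ordinary, it suffices to test ordinary $C$.
\end{theorem}

Finally, limits and colimits can be computed as in \cite{Isaksen} for all the shapes in (a). One level representation serves for both.

\begin{corollary}\label{cor:formulas}
Let $A^\op$ be locally $\kappa$-Plotkin, let $C$ be any category, and let $X\colon A\to\Pro_\kappa(C)$. There is a level representation $\tilde X\colon A\times I\to C$, with $I$ a $\kappa$-codirected poset, such that:
\begin{enumerate}
\item if $A$ is $\kappa$-cofiltered, then $\lim_AX$ is the pro-object $\tilde X$ indexed by $A\times I$;
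\item if $C$ has colimits of shape $A$, then $\colim_AX$ exists and is the pro-object $t\mapsto\colim_a\tilde X(a,t)$.
\end{enumerate}
If every $X(a)$ can be presented by objects from a given class, then $\tilde X$ can be chosen with values in that class.
\end{corollary}

\subsection*{Sources of ideas}
The $\omega$-Plotkin posets are the Plotkin orders of domain theory, whose ideal completions are the bifinite domains \cite{Plotkin,Gunter}. Part (c) is a categorical relative of the function space theorems of Plotkin, Smyth and Jung \cite{Plotkin,Smyth,Jung}. The idea of iterating a deflation until it stabilizes, used in Lemma~\ref{lem:fix}, also comes from that subject. Our test categories generalize Henry's categories $I^{(\alpha)}$, and Lemma~\ref{lem:homs} is his argument. Lemma~\ref{lem:cells} is a form of the small object argument.

\section{Standard facts}

We write $\PS(C)$ for the category of presheaves of spaces on a small category $C$, and $h$ for the Yoneda embedding, which we often suppress. The functor $E_C$ is the extension of $C^A\subset\Ind_\kappa(C)^A$ that preserves $\kappa$-filtered colimits. So $X$ is in its essential image exactly when $X\simeq\colim_{t\in I}Y^t$ for a $\kappa$-filtered diagram of functors $Y^t\colon A\to C$. We call such a presentation a level representation of $X$.

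We use the following facts from \cite[\S\S4.1.3, 5.3.1, 5.3.4, 5.3.5, 5.4.2]{HTT}.

\begin{enumerate}
\item[(F1)] A $\kappa$-filtered category is weakly contractible. If small, it receives a cofinal functor from a $\kappa$-directed poset. A functor $\Gamma\to K$ is cofinal if every $\Gamma\times_KK_{k/}$ is weakly contractible.
\item[(F2)] For small $C$, the subcategory $\Ind_\kappa(C)\subset\PS(C)$ consists of the $\kappa$-filtered colimits of representables, or equivalently of the presheaves $x$ with $C_{/x}$ $\kappa$-filtered. It is closed under $\kappa$-filtered colimits. The construction $\Ind_\kappa$ preserves fully faithful functors.
\item[(F3)] Representables are $\kappa$-compact. The $\kappa$-compact objects of a presheaf category form an essentially small subcategory, closed under retracts, $\kappa$-small colimits, and tensoring with $\kappa$-compact spaces.
\item[(F4)] A functor $\Ind_\kappa(C)\to K$ preserving $\kappa$-filtered colimits is fully faithful if its restriction to $C$ is fully faithful with $\kappa$-compact values. A category with $\kappa$-filtered colimits is $\kappa$-accessible if and only if every object is a $\kappa$-filtered colimit of objects from some fixed set of $\kappa$-compact objects.
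\end{enumerate}

\begin{lemma}\label{lem:cofinal}
Let $K$ have $\kappa$-small colimits, and let $\Gamma\subset K$ be a full subcategory such that every object of $K$ maps to an object of $\Gamma$. Then $\Gamma$ is $\kappa$-filtered and cofinal in $K$.
\end{lemma}

\begin{proof}
A $\kappa$-small diagram in $\Gamma$ has a colimit in $K$, and this colimit maps to an object of $\Gamma$. So $\Gamma$ is $\kappa$-filtered. The same argument applies to $\Gamma\times_KK_{k/}\subset K_{k/}$, and (F1) gives cofinality.
\end{proof}

\section{Plotkin categories}

A locally $\kappa$-Plotkin category is loopless and has $\kappa$-compact mapping spaces, since any two objects lie in a $\kappa$-direct full subcategory.

\begin{lemma}\label{lem:hull}
Let $A$ be locally $\kappa$-Plotkin, and let $S$ be a set of fewer than $\kappa$ objects. There is a smallest coreflective full subcategory $\langle S\rangle$ containing $S$. It is $\kappa$-direct, and it has size $<\kappa$ if $A$ is $\kappa$-Plotkin.
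\end{lemma}

\begin{proof}
Let $(B_j)$ be the family of all coreflective full subcategories containing $S$, with coreflections $r_j$. Let $B_0$ be a $\kappa$-direct member, of size $<\kappa$ if $A$ is $\kappa$-Plotkin. Put $\langle S\rangle=\bigcap_jB_j$. As this is a full subcategory of $B_0$, we need only prove that it is coreflective.

Fix $a\in A$. Consider the maps $c\to a$, with $c\in B_0$, that induce equivalences $\Map(b,c)\to\Map(b,a)$ for all $b\in\langle S\rangle$. The counit $r_0a\to a$ is one. By well-foundedness, choose one with $c$ minimal. For every $j$, the composite
\[
r_0r_jc\to r_jc\to c\to a
\]
is another such map. Minimality gives $c\simeq r_0r_jc\le r_jc\le c$, so $c\simeq r_jc\in B_j$. Hence $c\in\langle S\rangle$, and $c\to a$ is a coreflection.
\end{proof}

We call $\langle S\rangle$ the \emph{hull} of $S$. The hulls form a $\kappa$-directed family under inclusion, with union $A$.

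\begin{proposition}\label{prop:local}
A small category $A$ is locally $\kappa$-Plotkin if and only if every $\dn a$ is $\kappa$-Plotkin.
\end{proposition}

\begin{proof}
Let $B\subset A$ be $\kappa$-direct and coreflective, with coreflection $r$. Then $B\cap\dn a$ is coreflective in $\dn a$. It equals $B\cap\dn ra$, so it has size $<\kappa$. This proves one direction.

Conversely, suppose that every $\dn a$ is $\kappa$-Plotkin, and let $|S|<\kappa$. Let $H_a$ be the hull of $S\cap\dn a$ in $\dn a$. We claim that $H_b\cap\dn a=H_a$ whenever $a\le b$. First, $H_b\cap\dn a$ is coreflective in $\dn a$, so it contains $H_a$. Second, $H_a\cup(H_b\setminus\dn a)$ is coreflective in $H_b$. Indeed, for $c\in H_b\cap\dn a$ we may use its coreflection into $H_a$, because objects outside $\dn a$ have no maps to objects of $\dn a$. This subcategory contains $S\cap\dn b$, so it equals $H_b$ by minimality. The claim follows.

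Put $B=\bigcup_aH_a$. If $c\in H_b$ and $c\le a$, the claim gives $c\in H_c\subset H_a$. Thus $B\cap\dn a=H_a$ for every $a$. Therefore $B$ is coreflective and $\kappa$-direct, and it contains $S$.
\end{proof}

\begin{example}
Take $\kappa=\omega$. These examples use the ind-convention.
\begin{enumerate}
\item A poset with finite joins, including a least element, is Plotkin. The hull of $S$ is the set of joins of subsets of $S$. By Theorem~\ref{thm:initial}, if $C$ has an initial object, then binary joins suffice for level representations. In particular, all linear orders are then allowed.
\item A nonempty linear order without a least element is not locally Plotkin. A nonempty well-founded subset has a least element, and smaller elements have no coreflection.
\item Finite products of locally Plotkin categories are locally Plotkin. An example that is neither direct nor a poset is $\Delta_{\mathrm{inj}}\times[0,1]$, where $\Delta_{\mathrm{inj}}$ is the semi-simplex category.
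\item The four classes in Theorem~\ref{thm:main} are distinct. The poset $[0,1]$ is Plotkin but not direct. An infinite discrete category is direct but not Plotkin. Their disjoint union is locally Plotkin, but neither direct nor Plotkin. The poset $\omega$ is direct and Plotkin, but infinite.
\item Let $A$ be loopless with objects $0,1$, with $\Map(0,1)=W$ and $\Map(1,0)=\emptyset$. Each of the four properties holds exactly when $W$ is finitely dominated.
\end{enumerate}
\end{example}

\section{Constructing level representations}

For a small category $B$ and $b\in B$, the evaluation functor $\PS(C)^B\to\PS(C)$ at $b$ has the left adjoint
\[
F_b(Q)=\Map(b,-)\otimes Q.
\]
Since evaluation preserves colimits, $F_b$ preserves $\kappa$-compact objects.

\begin{lemma}\label{lem:cells}
Let $B$ be $\kappa$-direct, let $C$ be small, and let $X\colon B\to\PS(C)$.
\begin{enumerate}
\item Suppose that each $X(b)$ is a $\kappa$-filtered colimit of objects of a full subcategory $C_0\subset C$. Then every map $Z\to X$ from a pointwise $\kappa$-compact diagram factors through a diagram $B\to C_0$.
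\item If $B$ has size $<\kappa$ and $X$ is pointwise $\kappa$-compact, then $X$ is $\kappa$-compact in $\PS(C)^B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By well-foundedness, enumerate the equivalence classes of objects as $(b_\alpha)_{\alpha<\theta}$ so that $b_\alpha\le b_\beta$ implies $\alpha\le\beta$. We build a chain $(Z_\alpha)_{\alpha\le\theta}$ of pointwise $\kappa$-compact diagrams over $X$. We start with $Z_0=Z$ and take colimits at limit ordinals.

Given $Z_\alpha$, compactness gives a factorization $Z_\alpha(b_\alpha)\to c_\alpha\to X(b_\alpha)$ with $c_\alpha\in C_0$. Define $Z_{\alpha+1}$ to be the pushout, over $X$, of
\[
Z_\alpha\longleftarrow F_{b_\alpha}\bigl(Z_\alpha(b_\alpha)\bigr)\longrightarrow F_{b_\alpha}(c_\alpha).
\]
It is pointwise $\kappa$-compact by (F3). Since $\Map(b_\alpha,b_\alpha)$ is contractible, $Z_{\alpha+1}(b_\alpha)\simeq c_\alpha$. If $b_\alpha\not\le b$, then $Z_\alpha(b)\to Z_{\alpha+1}(b)$ is an equivalence.

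Let $\delta\le\theta$ be a limit ordinal and let $b\in B$. The set $\{\alpha<\delta:b_\alpha\le b\}$ has cardinality $<\kappa$. If it is bounded in $\delta$, the chain $(Z_\alpha(b))_{\alpha<\delta}$ is eventually constant. Otherwise $\delta$ has cofinality $<\kappa$. In both cases $Z_\delta(b)$ is $\kappa$-compact, so the construction continues.

For $\beta>\alpha$ we have $b_\beta\not\le b_\alpha$. Hence $Z_\theta(b_\alpha)\simeq c_\alpha$, and $Z\to Z_\theta\to X$ is the required factorization.

(2) Run the same construction with $Z_0$ initial and $c_\alpha=X(b_\alpha)$. Then $Z_\theta\simeq X$. Since $\theta<\kappa$ and each $F_b$ preserves $\kappa$-compact objects, induction shows that every $Z_\alpha$ is $\kappa$-compact in $\PS(C)^B$.
\end{proof}

Let $B\subset A$ be coreflective, with coreflection $r\colon A\to B$. Restriction of diagrams from $A$ to $B$ has the left adjoint $Y'\mapsto Y'r$. Say that a diagram $Y$ on $A$ is \emph{determined by $B$} if $Y(ra)\to Y(a)$ is an equivalence for all $a$. Such diagrams are closed under pointwise colimits. They include all diagrams $Y'r$, all constant diagrams, and $F_b(Q)$ for $b\in B$. A diagram determined by $B$ is determined by every larger coreflective subcategory $B'$, since $r$ inverts the counits of $B'$.

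\begin{proposition}\label{prop:level}
Let $A$ be small, and let $\mathcal B$ be a $\kappa$-directed family of coreflective $\kappa$-direct full subcategories with union $A$. Let $C$ be any category, and let $X\colon A\to\Ind_\kappa(C)$ take values in $\Ind_\kappa(C_0)$ for a small full subcategory $C_0$. Let $\Gamma\subset(C_0^A)_{/X}$ be the full subcategory of those $Y\to X$ for which $Y$ is determined by some member of $\mathcal B$.

Then $\Gamma$ is $\kappa$-filtered and $X\simeq\colim_{Y\in\Gamma}Y$. Moreover, for every $c\in C$, with constant diagram $\underline c$,
\begin{equation}\label{eq:const}
\colim_{Y\in\Gamma}\Map(\underline c,Y)\simeq\Map(\underline c,X).
\end{equation}
\end{proposition}

\begin{proof}
The category $\Gamma$ depends only on $C_0$, and \eqref{eq:const} involves only one further object. By (F2) we may therefore assume that $C$ is small.

Let $G\subset\PS(C)^A$ be the full subcategory of pointwise $\kappa$-compact diagrams determined by some member of $\mathcal B$. It is essentially small. It is closed under $\kappa$-small colimits because $\mathcal B$ is $\kappa$-directed. So $G_{/X}$ has $\kappa$-small colimits.

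Let $Z\to X$ be an object of $G_{/X}$, with $Z$ determined by $B\in\mathcal B$, and let $r$ be the coreflection. Lemma~\ref{lem:cells}(1) gives a factorization $Z|_B\to Y'\to X|_B$ with $Y'\colon B\to C_0$. By naturality of the counit, the original map factors as
\[
Z\simeq(Z|_B)r\longrightarrow Y'r\longrightarrow(X|_B)r\longrightarrow X.
\]
The object $Y'r\to X$ belongs to $\Gamma$. By Lemma~\ref{lem:cofinal}, $\Gamma$ is $\kappa$-filtered and cofinal in $G_{/X}$.

The presheaf $\Map(-,X)$ on $G$ is the colimit of the representables over it. Hence, for every $Z\in G$,
\[
\colim_{Y\in\Gamma}\Map(Z,Y)\simeq\colim_{Y\in G_{/X}}\Map(Z,Y)\simeq\Map(Z,X).
\]
The mapping spaces of $A$ are $\kappa$-compact, so $F_a(c)\in G$ for all $a\in A$ and $c\in C$. Taking $Z=F_a(c)$ shows that $\colim_\Gamma Y\to X$ is an equivalence. Taking $Z=\underline c$ gives \eqref{eq:const}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
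(a) Since $A$ is small, every $X\colon A\to\Ind_\kappa(C)$ takes values in $\Ind_\kappa(C_0)$ for some small $C_0$. Apply Proposition~\ref{prop:level} to the family of hulls.

(b) Apply the proposition with $\mathcal B=\{A\}$ and $C_0=C$. Then $\Gamma=(C^A)_{/X}$ is $\kappa$-filtered, so the presheaf $RX=\Map(-,X)$ on $C^A$ lies in $\Ind_\kappa(C^A)$. The natural equivalence $\Map(W,RX)\simeq\Map(E_CW,X)$ for $W\in C^A$ extends by $\kappa$-filtered colimits to all $W$. Thus $R$ is right adjoint to $E_C$. The counit is the equivalence $\colim_\Gamma Y\to X$, so $R$ is fully faithful.

(c) Use the family of hulls, which now have size $<\kappa$. Each $Y\in\Gamma$ has the form $(Y|_B)r$ for a hull $B$. The diagram $Y|_B$ is $\kappa$-compact in $\PS(C)^B$ by Lemma~\ref{lem:cells}(2). The functor $Y'\mapsto Y'r$ preserves $\kappa$-compact objects, because its right adjoint preserves colimits. So $Y$ is $\kappa$-compact in $\PS(C)^A$, and hence in $\Ind_\kappa(C)^A$. All such $Y$ lie in the small category $C^A$, and (F4) applies.

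(d) By Lemma~\ref{lem:cells}(2), every object of $C^A$ is $\kappa$-compact in $\Ind_\kappa(C)^A$. So $E_C$ is fully faithful by (F4). It is essentially surjective by (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:formulas}]
We prove the dual statement. Use Proposition~\ref{prop:level} with the family of hulls and with $C_0$ inside the given class. Then replace $\Gamma$ by a $\kappa$-directed poset $I$ using (F1). Part (1) follows from $\colim_A\colim_I\simeq\colim_{A\times I}$.

For (2), suppose that $C$ has limits of shape $A$. The ind-object $x=\colim_{Y\in\Gamma}\lim_AY$ has a canonical cone to $X$. By \eqref{eq:const}, this cone induces equivalences $\Map(c,x)\simeq\lim_a\Map(c,X(a))$ for all $c\in C$. Every ind-object is a colimit of such objects $c$, so $x\simeq\lim_AX$.
\end{proof}

\section{Necessity in (a) and (b)}

\subsection*{Test categories}
Let $D$ be a small category. Present it by a category enriched in Kan complexes, taking $D$ itself if it is ordinary. A \emph{$D$-labelled poset} is a poset $P$ with an arbitrary function $\pi\colon P\to\Ob D$. Define an enriched category $D[P]$ with set of objects $P$ and
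\[
\Map_{D[P]}(p,q)=
\begin{cases}
\Map_D(\pi p,\pi q)&\text{if }p<q,\\
\{\id_{\pi p}\}&\text{if }p=q,\\
\emptyset&\text{otherwise.}
\end{cases}
\]
Composition is that of $D$. The category $D[P]$ is loopless, distinct objects are inequivalent, and it is ordinary if $D$ is. The labelling extends to a functor $\pi\colon D[P]\to D$. Restriction $\pi^*$ of presheaves has a left adjoint $\pi_!$. The latter preserves representables and colimits, and hence ind-objects.

For a downward closed set $J\subset P$, let $1_J$ be the presheaf on $D[P]$ that is a point on $J$ and empty elsewhere. Call $J$ \emph{rich} if, for every $d\in\Ob D$, every subset of $J$ of cardinality $<\kappa$ has a strict upper bound in $J$ with label $d$.

\begin{lemma}\label{lem:test}
Let $x\in\Ind_\kappa(D)$. If $J$ is rich, then $\pi^*x\times1_J\in\Ind_\kappa(D[P])$. If $P$ itself is rich, the counit $\pi_!\pi^*x\to x$ is an equivalence.
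\end{lemma}

\begin{proof}
The functors involved preserve colimits of presheaves, so we may assume that $x=h_d$. The elements of $J$ with label $d$ form a $\kappa$-directed poset $J_d$. It maps to $D[P]$ by sending every inequality to $\id_d$. The elements $\id_d$ define a map
\[
\colim_{q\in J_d}h_q\longrightarrow\pi^*h_d\times1_J.
\]
At $p\notin J$, both sides are empty. At $p\in J$, the diagram is constant with value $\Map_D(\pi p,d)$ on the cofinal set of $q>p$, and the map is the identity of this space. So the map is an equivalence. If $J=P$, applying $\pi_!$ turns the diagram into the constant diagram at $h_d$, which proves the last assertion.
\end{proof}

Call a poset \emph{$\kappa$-direct} if it is so as a category. This means that it is well-founded and that every element has fewer than $\kappa$ predecessors.

\begin{lemma}\label{lem:poset}
For every $D$ there is a rich $\kappa$-direct $D$-labelled poset.
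\end{lemma}

\begin{proof}
Construct it in stages $\alpha<\kappa$. At stage $\alpha$, adjoin an element $(\alpha,d,U)$ for every $d\in\Ob D$ and every downward closed set $U$ of fewer than $\kappa$ elements from earlier stages. Its label is $d$, and its set of strict predecessors is $U$. The resulting poset is $\kappa$-direct. By regularity, the downward closure of fewer than $\kappa$ elements has cardinality $<\kappa$ and is complete before some stage $\alpha<\kappa$. So the poset is rich.
\end{proof}

\subsection*{Extracting coreflective subcategories}

\begin{lemma}\label{lem:fix}
Let $A$ be loopless with $\kappa$-compact mapping spaces, and let $P$ be a $\kappa$-direct $A$-labelled poset. Let $Y\colon A\to A[P]$ be a functor and $\eta\colon\pi Y\to\id_A$ a natural transformation. Then the full subcategory
\[
\Fix(\eta)=\{a:\eta_a\text{ is an equivalence}\}
\]
is coreflective and $\kappa$-direct. Its size is at most the number of values of $Y$ on objects.
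\end{lemma}

\begin{proof}
Put $f=\pi Y$ and $B=\Fix(\eta)$. For $b\in B$ we have $b\simeq\pi Y(b)$. So $Y$ induces an order-preserving injection from the equivalence classes of $B$ into $P$. This gives the bound on the size and shows that $B$ is $\kappa$-direct.

Fix $a\in A$ and put $a_n=f^n(a)$. The maps $\eta_{a_n}\colon a_{n+1}\to a_n$ give
\[
Y(a_0)\ge Y(a_1)\ge Y(a_2)\ge\cdots
\]
in $P$. By well-foundedness, $Y(a_n)=Y(a_{n-1})$ for some $n\ge1$. Then $a_{n+1}=a_n$, so $\eta_{a_n}$ is an endomorphism and hence an equivalence. Thus $c=a_n$ lies in $B$.

Put $g=f^n$, and let $\theta\colon g\to\id_A$ be the composite of the transformations $\eta f^k$ for $0\le k<n$. For $b\in B$, all the objects $f^k(b)$ lie in $B$, so $\theta_b$ is an equivalence. Consider the following maps, which are natural in $b\in B$:
\[
\Map(b,a)\xrightarrow{\ g\ }\Map(gb,ga)\xrightarrow{\ \theta_a\circ-\ }\Map(gb,a).
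\]
By naturality of $\theta$, the composite is precomposition with $\theta_b$, which is an equivalence. The middle presheaf on $B$ is equivalent to $h_c$, again by $\theta$. So the presheaf $W=\Map(-,a)|_B$ is a retract of $h_c$.

The other composite $h_c\to W\to h_c$ is a point of the contractible space $\Map(c,c)$, so it is homotopic to the identity. Hence $W\simeq h_c$. Since $W$ is representable for every $a$, the inclusion of $B$ has a right adjoint.
\end{proof}

\begin{proposition}\label{prop:extract}
Let $A$ have $\kappa$-compact mapping spaces, and let $P$ be a $\kappa$-direct $A$-labelled poset. Let $X\colon A\to\Ind_\kappa(A[P])$ be a diagram such that $\pi_!X$ is the Yoneda embedding of $A$. If $X$ has a level representation $X\simeq\colim_tY^t$, then $A$ is locally $\kappa$-Plotkin. If moreover each $Y^t$ takes fewer than $\kappa$ values on objects, then $A$ is $\kappa$-Plotkin.
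\end{proposition}

\begin{proof}
We may assume that $t$ ranges over a $\kappa$-directed poset. Put $f^t=\pi Y^t$. Applying $\pi_!$ gives compatible transformations $\eta^t\colon f^t\to\id_A$ that exhibit each $h_a$ as $\colim_th_{f^t(a)}$. The point $\id_a\in h_a(a)$ comes from some stage. Thus $\eta^t_a$ has a section for some $t$, and then for all larger $t$.

Fix $a$, such a $t$, and a section $s$ of $\eta^t_a$. Naturality gives homotopies
\[
u\simeq u\circ\eta^t_a\circ s\simeq\eta^t_a\circ\pi Y^t(u)\circ s
\]
of maps in the variable $u\in\Map(a,a)$. The last map factors through the contractible space $\Map_{A[P]}(Y^ta,Y^ta)$. So the identity of $\Map(a,a)$ is null-homotopic, and $A$ is loopless.

Split epimorphisms in $A$ are therefore equivalences. Hence every object lies in $\Fix(\eta^t)$ for all sufficiently large $t$. By $\kappa$-directedness, any set of fewer than $\kappa$ objects lies in a single $\Fix(\eta^t)$. Lemma~\ref{lem:fix} finishes the proof.
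\end{proof}

\begin{lemma}\label{lem:homs}
Let $C$ be the category of $\kappa$-compact spaces or, if $A$ is ordinary, of sets of cardinality $<\kappa$. If $E_C$ is essentially surjective, then $A$ has $\kappa$-compact mapping spaces.
\end{lemma}

\begin{proof}
Here $\Ind_\kappa(C)$ is the category of spaces or of sets. By the Yoneda lemma, $\Map(a,-)$ is $\kappa$-compact in $\Ind_\kappa(C)^A$. A level representation therefore exhibits it as a retract of a $C$-valued diagram.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}(a)]
The mapping spaces of $A$ are $\kappa$-compact by Lemma~\ref{lem:homs}. Choose a rich $\kappa$-direct $A$-labelled poset $P$. By Lemma~\ref{lem:test}, the diagram
\begin{equation}\label{eq:test}
X=\pi^*h\colon A\longrightarrow\Ind_\kappa(A[P])
\end{equation}
is well defined and satisfies $\pi_!X\simeq h$. It has a level representation by hypothesis, so Proposition~\ref{prop:extract} applies.
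\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}(b)]
The hypothesis makes every $E_C$ essentially surjective. By (a), $A$ is loopless with $\kappa$-compact mapping spaces.

Take $P$ as above. Enlarge $A[P]$ to a category $T$ by adjoining two disjoint full copies $j_0,j_1\colon A\to T$ of $A$, with
\[
\Map_T(j_ia,p)=\Map_A(a,\pi p)\qquad(p\in P).
\]
There are no maps between the two copies, and none from $A[P]$ to either copy. Composition is that of $A$. Extend $\pi$ to $T$ by $\pi j_i=\id_A$. As in Lemma~\ref{lem:test}, $\pi^*h_a$ is the colimit of the $h_q$ with $q\in P$ labelled by $a$; at the new objects this diagram is constant with the required value. So $X=\pi^*h$ is a diagram in $\Ind_\kappa(T)$.

Let $R$ be right adjoint to $E_T$. Then $(T^A)_{/X}\simeq(T^A)_{/RX}$ is $\kappa$-filtered by (F2). By the adjunction $\pi_!\dashv\pi^*$, a map $Y\to X$ with $Y\in T^A$ is the same as a transformation $\pi Y\to\id_A$. In particular, the identity transformations give objects $j_0\to X$ and $j_1\to X$. Both map to some object $Y\to X$, corresponding to $\eta\colon\pi Y\to\id_A$.

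Each $Y(a)$ receives maps from both copies of $A$, so it lies in $A[P]$. The composite $\id_A=\pi j_0\to\pi Y\to\id_A$ is the identity. Thus every $\eta_a$ is a split epimorphism, and hence an equivalence. So $A=\Fix(\eta)$, which is $\kappa$-direct by Lemma~\ref{lem:fix}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:initial}]
An initial object of $C$ is also initial in $\Ind_\kappa(C)$. In a category with an initial object, an $A$-diagram extends uniquely and functorially to an $A^\triangleleft$-diagram sending the new object to the initial object. In $\Ind_\kappa(C)$, this extension commutes with $\kappa$-filtered colimits. Hence a diagram $A\to\Ind_\kappa(C)$ has a level representation if and only if its extension does. Sufficiency now follows from Theorem~\ref{thm:main}(a).

For necessity, the categories in Lemma~\ref{lem:homs} have initial objects. So $A$, and hence $A^\triangleleft$, has $\kappa$-compact mapping spaces. Take $P$ as in \eqref{eq:test}. Then $A[P]^\triangleleft=A^\triangleleft[P^\triangleleft]$, where the new least element of the $\kappa$-direct poset $P^\triangleleft$ is labelled by the new object of $A^\triangleleft$.

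Compose \eqref{eq:test} with $\Ind_\kappa(A[P])\to\Ind_\kappa(A[P]^\triangleleft)$, and extend the result to a diagram $X'$ on $A^\triangleleft$. By hypothesis and the first paragraph, $X'$ has a level representation. The diagram $\pi_!X'$ agrees on $A$ with the Yoneda embedding $A^\triangleleft\to\Ind_\kappa(A^\triangleleft)$, and both send the new object to the initial object. So they are equivalent. Apply Proposition~\ref{prop:extract} to $A^\triangleleft$.
\end{proof}

\section{Necessity in (c) and (d)}

Compact objects of a diagram category need not be pointwise compact, so accessibility does not directly provide level representations. We construct targets in which compact diagrams are pointwise representable and take few values.

Fix small categories $A$ and $D$. Let $\nu$ be the maximum of $\kappa$ and the size of $A$. Choose a linear order $L$ with the following property:
\begin{quote}
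$(\dagger)$ If $U,V\subset L$ have cardinality at most $\nu$ and $U<V$, then there is $l\in L$ with $U<l<V$. Either set may be empty.
\end{quote}
Such orders go back to Hausdorff. To obtain one, insert a new point into every cut, including the two end cuts, and iterate $\nu^+$ times, taking unions at limit stages.

Let $P=\Ob D\times L$, where $(d,l)$ has label $d$, and where $(d,l)<(e,m)$ means $l<m$. We call $l$ the \emph{level} of $(d,l)$. Put $T=D[P]$.

Call an initial segment $J\subset L$ \emph{open} if every subset of $J$ of cardinality $<\kappa$ has a strict upper bound in $J$. Then $\Ob D\times J$ is rich, and we abbreviate $1_{\Ob D\times J}$ to $1_J$. By $(\dagger)$, $L$ itself is open. For $y\in\Ind_\kappa(T)$, let $\supp y$ be the set of levels of the objects at which $y$ is nonempty.

\begin{lemma}\label{lem:support}
Let $y\in\Ind_\kappa(T)$.
\begin{enumerate}
\item The set $\supp y$ is an initial segment of $L$. It is open unless $y$ is representable.
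\item If $J$ is open, then $y\times1_J\in\Ind_\kappa(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y=\colim_ih_{(d_i,l_i)}$ over a $\kappa$-directed poset. Then $\supp y$ is the downward closure of the set of the $l_i$. If it has no largest element, it is open by $\kappa$-directedness. If it has a largest element, that element is some $l_i$. From $i$ onwards, the diagram then lies in the contractible full subcategory on $(d_i,l_i)$, so $y$ is representable. This proves (1).

For (2), if $\supp y\subset J$, then $y\times1_J\simeq y$. Otherwise $J<l_i$ for all sufficiently large $i$, since $L$ is linear. For those $i$, the unit $h_{(d_i,l_i)}\to\pi^*h_{d_i}$ is an equivalence at every object with level in $J$. Passing to the colimit gives
\[
y\times1_J\simeq\pi^*\pi_!y\times1_J.
\]
This is an ind-object by Lemma~\ref{lem:test}.
\end{proof}

\begin{proposition}\label{prop:compact}
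Every $\kappa$-compact object $Y$ of $\Ind_\kappa(T)^A$ takes values in $T$, and it takes fewer than $\kappa$ values on objects.
\end{proposition}

\begin{proof}
\emph{Step 1: the values are representable.} Suppose that $Y(a_0)$ is not representable. Then $M=\supp Y(a_0)$ is open. Let $\mathcal J$ be the set of open initial segments $J\subsetneq M$, ordered by inclusion.

Every $l\in M$ belongs to a member of $\mathcal J$. Indeed, choose $m\in M$ above $l$. By $(\dagger)$ there is a strictly increasing $\kappa$-sequence between $l$ and $m$. Its downward closure is open by regularity, contains $l$, and omits $m$.

The poset $\mathcal J$ is also $\kappa$-directed. Given fewer than $\kappa$ members, choose a point of $M$ outside each one. These points have an upper bound $l\in M$. Any member of $\mathcal J$ containing $l$ contains all the given members.

For $J\in\mathcal J$ and $a\in A$, define a subterminal presheaf on $T$ by
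\[
U_J(a)=
\begin{cases}
1_J&\text{if }\supp Y(a)\subset M,\\
1_L&\text{otherwise.}
\end{cases}
\]
This is monotone in $J$. It is monotone in $a$ because $a\le b$ implies $\supp Y(a)\subset\supp Y(b)$. Subterminal presheaves form a poset, so $U$ is a functor on $\mathcal J\times A$.

By Lemma~\ref{lem:support}(2), the diagrams $Y_J=Y\times U_J$ lie in $\Ind_\kappa(T)^A$. Since $\bigcup\mathcal J=M$, we have $\colim_JY_J\simeq Y$. By compactness, the identity of $Y$ factors through some $Y_J$. But there is no map $Y(a_0)\to Y_J(a_0)$, because the supports are $M$ and $J\subsetneq M$. This contradiction proves that $Y$ takes values in $T$.

\emph{Step 2: there are fewer than $\kappa$ values.} Let $V\subset P$ be the set of values of $Y$. Then $|V|\le\nu$, and $Y$ factors through the full subcategory $D[V]$. For each level $l$ occurring in $V$, use $(\dagger)$ to choose $l^-<l$ above all the smaller levels occurring in $V$. For $S\subset V$, define $g_S\colon V\to P$ by
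\[
g_S(d,l)=
\begin{cases}
(d,l)&\text{if }(d,l)\in S,\\
(d,l^-)&\text{otherwise.}
\end{cases}
\]
These maps preserve labels. If $S\subset S'$, then $g_S(v)\le g_{S'}(v)$ for all $v$, and $g_S(v)<g_{S'}(w)$ whenever $v<w$. They therefore define an enriched functor
\[
\{\text{subsets of }V\}\times D[V]\longrightarrow T,\qquad(S,v)\mapsto g_S(v),
\]
which sends each morphism to the one with the same underlying morphism of $D$. The functor $g_V$ is the inclusion.

Let $S$ range over the $\kappa$-directed poset of subsets of $V$ of cardinality $<\kappa$. The map $g_SY(a)\to Y(a)$ is the identity as soon as $Y(a)\in S$. So $\colim_Sg_SY\simeq Y$ in $\Ind_\kappa(T)^A$. By compactness there is a map $Y\to g_SY$ for some such $S$. Since there are no maps $(d,l)\to(d,l^-)$, every value of $Y$ lies in $S$.
\end{proof}

\begin{corollary}\label{cor:few}
Suppose that $\Ind_\kappa(C)^A$ is $\kappa$-accessible for all small $C$. Then, for small $D$, every $X\colon A\to\Ind_\kappa(D)$ has a level representation by diagrams that each take fewer than $\kappa$ values on objects. If $D$ is ordinary, the hypothesis is needed only for ordinary $C$.
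\end{corollary}

\begin{proof}
Take $T$ as above. By Lemma~\ref{lem:test}, $\pi^*X$ lies in $\Ind_\kappa(T)^A$ and $\pi_!\pi^*X\simeq X$. By accessibility, $\pi^*X$ is a $\kappa$-filtered colimit of $\kappa$-compact diagrams $Y^t$. By Proposition~\ref{prop:compact}, each $Y^t$ is $T$-valued with fewer than $\kappa$ values. Applying $\pi_!$ gives $X\simeq\colim_t\pi Y^t$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}(c)]
By Corollary~\ref{cor:few} and Lemma~\ref{lem:homs}, $A$ has $\kappa$-compact mapping spaces. Apply Corollary~\ref{cor:few} to the diagram \eqref{eq:test}. The last assertion of Proposition~\ref{prop:extract} then shows that $A$ is $\kappa$-Plotkin.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}(d)]
Suppose that every $E_C$ is an equivalence. By (b), $A$ is $\kappa$-direct. Every $\Ind_\kappa(C)^A$ is $\kappa$-accessible, and the Yoneda embedding $h=E_A(\id_A)$ is $\kappa$-compact in $\Ind_\kappa(A)^A$. By Corollary~\ref{cor:few}, $\id_A$ is therefore a retract of a functor $Y\colon A\to A$ taking fewer than $\kappa$ values. Since $A$ is loopless, $a\simeq Y(a)$ for every $a$. So $A$ has size $<\kappa$.
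\end{proof}

When $A$ is ordinary, every test category used in Sections 5 and 6 is ordinary. This proves the last sentence of Theorem~\ref{thm:main} and of Theorem~\ref{thm:initial}, and hence Theorem~\ref{thm:classical}.

\end{document}
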